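\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\GRD}{\mathit{GRD}}
\newcommand{\OPT}{\mathit{OPT}}

\begin{document}

\title{A short proof that greedy stochastic matching is a 2-approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Immorlica, Karlin, Mahdian and Rudra (2009) conjectured that the greedy
algorithm for stochastic matching with patience achieves at least half of the
adaptive optimum. Adamczyk (2010) proved this by an induction that modifies the
decision tree of the optimal algorithm. We give a short direct proof. Each edge
of the optimal matching is charged to one of its endpoints, and no vertex is
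more likely to be charged than to be matched by the greedy algorithm.
\end{abstract}

\section{Introduction}

An instance of the stochastic matching problem is a finite undirected graph
$G=(V,E)$ with a probability $p_e\in[0,1]$ for each edge $e$ and a positive
integer \emph{patience} $t_\alpha$ for each vertex $\alpha$. An algorithm
\emph{probes} the remaining edges one at a time, and its choices may depend on
the results so far. A probe of $e$ succeeds with probability $p_e$,
independently of earlier probes. On success, $e$ joins the matching and both of
its endpoints are removed. On failure, $e$ is removed, and so is any endpoint
$\alpha$ that has now been involved in $t_\alpha$ failed probes. Removing a
vertex also removes its edges. The objective is the expected size of the
matching.

\subsection{Motivation}

The model was proposed in \cite{chen} for two applications.

\paragraph{Kidney Exchange}
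A vertex is a patient with a willing but incompatible donor. A probe is the
final compatibility test for an exchange between two such pairs, and the
exchange goes ahead if the test is passed. Patience limits the number of tests
a pair can undergo.

\paragraph{Online Dating}
A vertex is a user and a probe is a date. Users leave when they find a partner
or after too many unsuccessful dates.

\subsection{Related work}

Chen et al.\ \cite{chen} showed that the greedy algorithm is a
$4$-approximation and conjectured the factor $2$. Linear programming analyses
of the same algorithm give the factors $5$ (Bansal et al.\ \cite{bansal}) and
$4$ (Gupta and Nagarajan \cite{gupta}). For recent work on the weighted
problem, see \cite{derakhshan}.

Theorem~\ref{thm:main} below is due to Adamczyk \cite{adamczyk}, whose proof is
the only earlier one we know. It is an induction on the instance. It alters the
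optimal decision tree using a lemma of \cite{chen}, builds two simulating
algorithms, one for each outcome of the first greedy probe, and balances their
losses by an inequality between conditional probabilities. The proof given here
needs no induction, builds no auxiliary algorithm, and uses no property of
optimal algorithms.

Some of our ingredients are borrowed. Charging an optimal edge to the endpoint
that blocked it is the textbook analysis of deterministic greedy matching.
Comparing an algorithm with an adaptive benchmark one vertex at a time, with
some of the edge outcomes held fixed, is a method from online matching with
stochastic rewards; see Goyal and Udwani \cite{goyal}. Niazadeh and Udwani
\cite{niazadeh} use that framework to obtain the factor $2$ for a different
greedy algorithm, in an online bipartite model where the arriving vertices have
patience. Finally, weighing the last optimal probe at a vertex against a more
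likely greedy probe is the idea of Lemma~4 in \cite{adamczyk}. Our
Lemma~\ref{lem:charge} replaces that step, and the induction around it, by one
comparison of two lists of edges.

\section{Preliminaries}

While any edge remains, the greedy algorithm $\GRD$ probes a remaining edge of
largest probability, with any rule for ties. We write $\OPT$ for an optimal
adaptive algorithm, and $\E\GRD$, $\E\OPT$ for the expected sizes of the two
matchings. We may assume that both algorithms are deterministic: otherwise fix
their internal random choices, apply the proof below, and average. Vertices are
denoted by Greek letters. An algorithm \emph{probes $\alpha$} when it probes an
edge incident to $\alpha$, and it \emph{takes $\alpha$} if such a probe
succeeds.

No edge is probed twice, so all outcomes can be drawn in advance. Each edge $e$
is independently \emph{present} with probability $p_e$ and \emph{absent}
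otherwise, and a probe succeeds exactly when the edge is present. We run $\GRD$
and $\OPT$ on separate copies of $G$ with the same present edges.

\paragraph{The list at a vertex}
Fix a vertex $\alpha$ and the states of all edges \emph{not} incident to
$\alpha$. Run a deterministic algorithm with every edge incident to $\alpha$
absent. The edges incident to $\alpha$ that it probes, in order, form its
\emph{list at $\alpha$}. The list has at most $t_\alpha$ edges, all distinct.

Now give the edges incident to $\alpha$ arbitrary states. Until a probe of
$\alpha$ succeeds, the algorithm gets the same answers as in the run above, so
it makes the same probes. After such a success $\alpha$ is gone. Hence:
\begin{itemize}
\item[(L)] The probes of $\alpha$ follow the list. They stop at its first
present edge, or at its end if it has no present edge.
\end{itemize}

\section{Analysis of the greedy algorithm}

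\begin{thm}\label{thm:main}
On every instance of the stochastic matching problem, $\E\OPT\le 2\,\E\GRD$.
\end{thm}

\subsection{Charging the edges of $\OPT$}

Let $f$ be an edge in the matching of $\OPT$. The greedy algorithm ends with no
edges left, so $f$ disappears from its graph at some step. Since $f$ is
present, that step is not a failed probe of $f$, so it removes an endpoint of
$f$. We \emph{charge} $f$ to that endpoint, choosing by a fixed order on $V$ if
the step removes both. If $f$ is charged to $\alpha$, then:
\begin{itemize}
\item[(a)] $\GRD$ takes $\alpha$ or makes $t_\alpha$ failed probes of $\alpha$,
because it removes $\alpha$;
\item[(b)] $p_f\le p_e$ for every edge $e$ incident to $\alpha$ that $\GRD$
probes, because $f$ was still available when $e$ was chosen.
\end{itemize}

\begin{lem}\label{lem:charge}
For every vertex $\alpha$,
\[
\pr{\alpha\text{ is charged}}\le\pr{\GRD\text{ takes }\alpha}.
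\]
\end{lem}

\begin{proof}
We prove the inequality conditionally on the states of all edges not incident
to $\alpha$. This fixes both lists at $\alpha$, while the edges incident to
$\alpha$ remain independent with their original probabilities. Let
$e_1,\dots,e_m$ be the list of $\GRD$. Let $f_1,\dots,f_n$ be the edges in the
list of $\OPT$, renumbered so that $p_{f_1}\ge\dots\ge p_{f_n}$.

If $m<n$, then $m<t_\alpha$, so by (L) $\GRD$ never makes $t_\alpha$ probes of
$\alpha$. By (a), $\alpha$ is then charged only if $\GRD$ takes it, and we are
done.

Suppose $m\ge n$. Let $k\le n$ be the largest index with $p_{f_k}>p_{e_k}$, or
let $k=0$ if there is none. We claim that $\alpha$ is not charged when the
edges
\begin{equation}\label{eq:mixed}
e_1,\dots,e_k,\ f_{k+1},\dots,f_n
\end{equation}
are all absent. Indeed, by (L), an edge charged to $\alpha$ would be a present
edge $f_i$, which forces $1\le i\le k$. As $e_1,\dots,e_k$ are absent, (L)
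shows that $\GRD$ probes $e_k$. But $p_{f_i}\ge p_{f_k}>p_{e_k}$, contradicting
(b).

It follows that
\[
\pr{\alpha\text{ is not charged}}
\ \ge\ \prod_{i=1}^{k}(1-p_{e_i})\prod_{i=k+1}^{n}(1-p_{f_i})
\ \ge\ \prod_{i=1}^{m}(1-p_{e_i})
\ =\ \pr{\GRD\text{ does not take }\alpha}.
\]
The first inequality is the claim together with independence; if an edge occurs
twice in \eqref{eq:mixed}, the repeated factor can only lower the product. The
second holds because $p_{f_i}\le p_{e_i}$ for $k<i\le n$, and $n\le m$. The
equality is (L).
\end{proof}

\subsection{Summing over the vertices}

Each edge in the matching of $\OPT$ is charged to exactly one of its endpoints,
and these edges are disjoint. So their number equals the number of charged
vertices, and Lemma~\ref{lem:charge} gives
\[
\E\OPT=\sum_{\alpha\in V}\pr{\alpha\text{ is charged}}
\le\sum_{\alpha\in V}\pr{\GRD\text{ takes }\alpha}=2\,\E\GRD .
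\]
This proves Theorem~\ref{thm:main}. \qed

\paragraph{Remarks}
The factor $2$ is attained on a path of three edges of probability $1$, when
$\GRD$ starts with the middle edge. Also, only the last equality above uses
that an edge has two endpoints. The same proof therefore gives the factor $r$
for hypergraphs with nonempty edges of size at most $r$, where a probe counts
against the patience of every vertex of the edge.

\section*{Appendix: why the two lists are mixed}

This example is not needed for the proof. It shows that neither list can always
stand in for \eqref{eq:mixed}. Take a path
$\alpha,\beta,\gamma,\delta,\varepsilon$ whose consecutive edges have
probabilities $0.1$, $0.8$, $0.9$, $0.8$, and let every patience be $1$. Then
$\GRD$ probes $\gamma\delta$ and $\alpha\beta$, while $\OPT$ probes
$\beta\gamma$ and $\delta\varepsilon$.

If $\gamma\delta$ is absent and $\beta\gamma$ is present, then $\gamma$ is
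charged although the whole list of $\GRD$ at $\gamma$ is absent. So the list of
$\GRD$ can miss a charge. The list of $\OPT$ never misses one, but it can give
too weak a bound: at $\beta$ it contains a present edge with probability $0.8$,
whereas $\GRD$ takes $\beta$ with probability only $0.1$. The index $k$ selects
the right list in both places, with $k=0$ at $\gamma$ and $k=1$ at $\beta$.

\end{document}
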